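\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fr}{\mathfrak}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tor}{Tor}

\title[Homological epimorphisms and the component group]{Analytic functionals on disconnected groups and homological epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

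\begin{abstract}
Aristov showed that, for a connected complex Lie group $G$, the Arens--Michael envelope of the algebra of analytic functionals and its envelope in the class of Banach PI-algebras are homological epimorphisms. We extend both statements to disconnected groups. The PI-envelope is a homological epimorphism for $G$ whenever it is one for the component group $\Gamma$, and the converse fails. If $\Gamma$ has linear filling length, the Arens--Michael envelope is a homological epimorphism for $G$ if and only if it is one for $\Gamma$. In particular, it is one whenever $\Gamma$ is hyperbolic, automatic or CAT(0). We also answer Aristov's question on connected real Lie groups: either envelope of the algebra of compactly supported distributions is a homological epimorphism exactly when the group is amenable.
\end{abstract}

\maketitle

\section{Introduction}

Taylor \cite{T2} singled out homological epimorphisms as the changes of algebra that do not affect his spectral theory. For the convolution algebra $\A(G)$ of analytic functionals on a complex Lie group, this leads to the following question: \emph{for which $G$ are the Arens--Michael envelope $\A(G)\to\widehat\A(G)$ and the Banach PI-envelope $\A(G)\to\widehat\A(G)^{\mathrm{PI}}$ homological epimorphisms?} Aristov \cite[Theorem~3.1]{Ar} proved that both are when $G$ is connected.

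Our aim is to remove connectedness. Some condition is needed, since the statement fails for certain finitely generated discrete groups. We show that \emph{the property passes from the component group $\Gamma=G/G_0$ to $G$}. For the PI-envelope this holds with no further assumption. For the Arens--Michael envelope we assume that $\Gamma$ has linear filling length, and then the properties of $G$ and $\Gamma$ are equivalent (Theorem~\ref{main}). Aristov's theorem is the case $\Gamma=1$. We also settle \cite[Question~1.2]{Ar} on real groups (Theorem~\ref{real}).

\subsection*{Earlier work}
The Arens--Michael envelope of $U(\fr g)$ is a homological epimorphism exactly when $\fr g$ is solvable; necessity is due to Pirkovskii \cite{Pi4} and sufficiency to Aristov \cite{ArSolv}. The proof in \cite{Ar} rests on the smash product decompositions of \cite{ArSm}, and homological dimensions were then computed in \cite{ArDim}. Discrete groups were studied by Meyer \cite{Me04,Me06} in the bornological setting. He treated combable groups, and we use his homotopy.

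We also borrow from Pirkovskii \cite{Pi06} the reduction to the trivial module and the use of the de Rham complex. From \cite{Ar} we take the results on reductive groups and on the linearizer, but not the main theorem.

\subsection*{Weights on the identity component}
The word length of $G$ can be heavily distorted on $G_0$. So $G_0$ inherits weights that need not be maximal in the sense of \cite{Ar} and come with no product decomposition. We show that a weight gives a homological epimorphism once it dominates the adjoint representation and its sublevel sets are connected in a quantitative sense (Theorem~\ref{tame}). The main point is that this connectedness makes the weight star-shaped, which we deduce from the mountain climbing theorem. The coordinates that we use come from the study of the exponential radical in \cite{Os,Co,ArAnF}.

\subsection*{PI-algebras}
The PI-envelope of a disconnected group is not described by a weight, and we argue by induction on the dimension instead. The hypothesis on $\Gamma$ enters through second cohomology, as in Serre's treatment of extensions of good groups \cite[I.2.6]{Se}. The use of the nilpotency of the radical follows \cite{ArPI}.

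\subsection*{Open questions}
Our result on the Arens--Michael envelope falls short of a statement for all groups.

\begin{que}
Does the equivalence in Theorem~\ref{main}(A) hold for every complex Lie group?
\end{que}

We prove neither implication in this generality. For finitely generated $\Gamma$, our hypothesis is used only in Proposition~\ref{restr}.

\section{Preliminary definitions and notation}

All Lie groups are second countable and all algebras are unital. We work with $\ptn$-algebras and $\ptn$-modules as in \cite{He}. Homotopies of complexes consist of continuous linear maps. We write $u\preceq v$ if $u\le Cv^C$ for some constant $C$, and $u\simeq v$ if $u\preceq v\preceq u$.

\subsection*{Analytic functionals and envelopes}
For a complex manifold $M$, the space $\A(M)$ is the strong dual of $\mathcal O(M)$, and $\A(M\times M')=\A(M)\ptn\A(M')$. Holomorphic maps from $M$ to a complete locally convex space correspond to continuous linear maps on $\A(M)$. Delta functions span a dense subspace, and we write $g$ for $\delta_g$. For a discrete group, $\A(\Gamma)$ is the group algebra $\CC\Gamma$.

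Let $\mathcal C$ be the class AM of all Banach algebras or the class PI of Banach PI-algebras. A \emph{representation} of $G$ is a holomorphic homomorphism $\rho\colon G\to D^\times$ with $D\in\mathcal C$. The envelope $K(G)$ is the completion of $\A(G)$ in the seminorms $\|\rho(\cdot)\|$. Thus $K(G)$ is $\widehat\A(G)$ or $\widehat\A(G)^{\mathrm{PI}}$. Both classes are closed under opposites and under $\ptn$ (for PI by Regev's theorem). Hence $K(G)$ is a Hopf $\ptn$-algebra with invertible antipode. Its counit is denoted by $\varepsilon$.

A holomorphic map on $G$ is \emph{regular} if it extends to a continuous linear map on $K(G)$. Tensor products of regular maps are regular.

\subsection*{Weights}
A \emph{weight} is a locally bounded function $\omega\ge1$ on $G$ with $\omega(gh)\le\omega(g)\omega(h)$ and $\omega(g^{-1})=\omega(g)$. The completion $\A_{\omega^\infty}(G)$ of $\A(G)$ in the submultiplicative seminorms
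\[
\|a\|_n=\sup\{|\langle a,f\rangle| : f\in\mathcal O(G),\ |f|\le\omega^n\}
\]
is a Hopf $\ptn$-algebra with invertible antipode \cite[\S3]{ArSm}. A Banach-valued holomorphic map $f$ with $\|f\|\preceq\omega$ extends continuously to it. So $\widehat\A(G)=\A_{\omega^\infty}(G)$ if $G$ is compactly generated and $\omega(g)=e^{|g|}$, where $|g|$ is the word length.

\subsection*{Homological epimorphisms}
A homomorphism $A\to K$ is a \emph{homological epimorphism} if $K\ptn_AR_\bullet\to K$ is a homotopy equivalence for a projective resolution $R_\bullet$ of the left $A$-module $K$. It then induces isomorphisms on continuous Hochschild cohomology with coefficients in $K$-bimodules \cite[Proposition~1.7]{T2}.

\begin{df}
We call $G$ \emph{$\mathcal C$-good} if $\A(G)\to K(G)$ is a homological epimorphism.
\end{df}

For a right $\A(G)$-module $M$, let $C_\bullet(G,M)=M\ptn\A(G^\bullet)$ be the bar complex. It is homotopy equivalent to $M\ptn_{\A(G)}R_\bullet$ for every projective resolution $R_\bullet$ of $\CC$. The following criterion is due to Pirkovskii \cite[\S3]{Pi06}; see also \cite{Me04}.

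\begin{lm}\label{hopf}
Let $K$ be $K(G)$ or $\A_{\omega^\infty}(G)$. Then $\A(G)\to K$ is a homological epimorphism if and only if $\varepsilon\colon C_\bullet(G,K)\to\CC$ is a homotopy equivalence.
\end{lm}

\begin{proof}
The bar resolution of $K$ gives the complex $K\ptn\A(G^\bullet)\ptn K$. The map
\[
(g_0,\dots,g_{n+1})\mapsto(g_0,\dots,g_n)\otimes g_0\cdots g_{n+1}
\]
identifies it with $C_\bullet(G,K)\ptn K$ and turns the augmentation into $\varepsilon\otimes1$. This map and its inverse are continuous, being built from the Hopf operations. Since $\CC$ is a direct summand of $K$, the lemma follows.
\end{proof}

\begin{lm}\label{comp}
For $i=1,2$, let $G_i\to Q$ be a surjective homomorphism with kernel $N_i$ that has a holomorphic section \textup{(}as a map\textup{)}. Let $G_1\to G_2$ be a homomorphism over $Q$, and $M_1\to M_2$ a compatible morphism of right modules. If $C_\bullet(N_1,M_1)\to C_\bullet(N_2,M_2)$ is a homotopy equivalence, then so is $C_\bullet(G_1,M_1)\to C_\bullet(G_2,M_2)$.
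\end{lm}

\begin{proof}
Drop the index $i$. Let $R_q=\A(G^{q+1})$ and $R'_p=\A(Q^{p+1})$ be the homogeneous bar resolutions. With the diagonal action, the total complex of $R_\bullet\ptn R'_\bullet$ is a free resolution of $\CC$ over $\A(G)$. The section shows that $R_\bullet$ is also a free resolution over $\A(N)$. The isomorphism of $G$-spaces $G^{q+1}\times Q^{p+1}\cong(G\times_NG^{q+1})\times Q^p$ gives
\[
M\ptn_{\A(G)}(R_q\ptn R'_p)\cong(M\ptn_{\A(N)}R_q)\ptn\A(Q^p).
\]
So the $p$th column is naturally homotopy equivalent to $C_\bullet(N,M)\ptn\A(Q^p)$. A map of first quadrant double complexes that is a homotopy equivalence on each column is one on total complexes.
\end{proof}

Taking $G_2=Q=G/N$, we get the following principle whenever $G\to Q$ has a holomorphic section:
\begin{equation}\label{princ}
\begin{gathered}
\text{if $C_\bullet(N,K(G))\to K(Q)$ is a homotopy equivalence,}\\
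\text{then $G$ is $\mathcal C$-good if and only if $Q$ is.}
\end{gathered}
\end{equation}

\subsection*{Reduction to a linear identity component}
A $\ptn$-algebra is \emph{homologically trivial} if it is a projective bimodule over itself.

\begin{lm}\label{idem}
Let $N$ be a closed normal complex subgroup of $G$ with $\A(N)$ homologically trivial. Then $\A(G/N)$ is a direct factor of $\A(G)$, and $G$ is $\mathcal C$-good if and only if $G/N$ is.
\end{lm}

\begin{proof}
The module $\CC$ is left and right projective over $\A(N)$. So there are elements $\mathbf e,\mathbf e'$ with counit $1$ such that $n\mathbf e=\mathbf e$ and $\mathbf e'n=\mathbf e'$ for $n\in N$. Then $\mathbf e=\mathbf e'\mathbf e=\mathbf e'$. Hence $\mathbf e$ is unique, and so it is a central idempotent of $\A(G)$.

It projects $\mathcal O(G)$ onto $\mathcal O(G/N)$. Therefore $\mathbf e\A(G)=\A(G/N)$ and $\mathbf eK(G)=K(G/N)$. A projective resolution of $\CC$ over $\A(G/N)$ is thus one over $\A(G)$, and it gives the same complex in Lemma~\ref{hopf} for both groups.
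\end{proof}

The lemma applies when $N$ is linearly complex reductive \cite[Theorem~4.1]{Ar}. It also applies when $N$ is the linearizer $\Lambda$ of $G_0$, the intersection of the kernels of its finite-dimensional holomorphic representations \cite[Corollary~5.4]{Ar}. Passing to $G/\Lambda$ does not change the component group and makes the identity component linear.

A connected linear group has the form $H=B\rtimes L$, where $B$ is simply connected and solvable and $L$ is the complexification of a compact group $T$ \cite[Theorem~16.3.7]{HN}. Connected subgroups of $B$ corresponding to subalgebras are closed and simply connected.

\subsection*{The de Rham resolution}
For such $H$, holomorphic $k$-forms on $H/L\cong\CC^{\dim B}$ are the $T$-invariant elements of $\mathcal O(H)\otimes\Ext^k(\fr h/\fr l)^*$. By averaging over $T$, the dual space $\Omega^k(H/L)'$ is a direct summand of the free module $\A(H)\otimes\Ext^k(\fr h/\fr l)$. By the Poincar\'e lemma, $\Omega^\bullet(H/L)'$ is a projective resolution of $\CC$. Thus $C_\bullet(H,M)$ is homotopy equivalent to the relative Chevalley--Eilenberg complex
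\begin{equation}\label{CE}
\bigl(M\otimes\Ext^\bullet(\fr h/\fr l)\bigr)_T .
\end{equation}
For a vector group $V$ this is the Koszul complex $M\otimes\Ext^\bullet\fr v$.

\section{Homological epimorphisms: statement of the main results}

\subsection*{Complex groups}
A finitely presented group has \emph{linear filling length} if there is $C$ with the following property. Every word of length $n$ representing $1$ can be reduced to the empty word, by free reductions, free expansions and applications of relators, through words of length at most $Cn$. All asynchronously combable groups have this property, by a theorem of Gersten; see \cite{Ri}.

\begin{thm}\label{main}
Let $G$ be a complex Lie group and $\Gamma=G/G_0$.

\textup{(A)} Suppose that $\Gamma$ is finitely presented with linear filling length, or that $\Gamma$ is finitely generated and the extension $G\to\Gamma$ splits. Then $\A(G)\to\widehat\A(G)$ is a homological epimorphism if and only if $\CC\Gamma\to\widehat{\CC\Gamma}$ is.

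\textup{(B)} If $\CC\Gamma\to\widehat{\CC\Gamma}{}^{\mathrm{PI}}$ is a homological epimorphism, then so is $\A(G)\to\widehat\A(G)^{\mathrm{PI}}$.
\end{thm}

The hypothesis of (B) is the weakest possible condition on $\Gamma$, since $G=\Gamma$ is allowed. Example~\ref{lamp} shows that it is not automatic, and Example~\ref{conv} shows that the converse of (B) is false.

We call a finitely generated group $\Gamma$ \emph{combable} if there are a constant $C$ and maps $f_j\colon\Gamma\to\Gamma$, $j\ge0$, such that $f_0\equiv1$, $f_jg=g$ for $j\ge C|g|$, and
\[
\dist(f_jg,f_{j+1}g)\le C,\qquad \dist(f_jg,f_jh)\le C\dist(g,h).
\]
Hyperbolic, automatic and CAT(0) groups are combable.

\begin{co}\label{cor}
Let $G$ be a complex Lie group. If $G/G_0$ is combable, then $G$ is AM-good. If $G/G_0$ is finite, finitely generated abelian, or finitely generated free, then $G$ is also PI-good.
\end{co}

\begin{proof}[Proof, assuming Theorem~\ref{main}]
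A combable group $\Gamma$ has linear filling length, so it suffices to show that it is AM-good. We follow \cite{Me06}. In homogeneous coordinates, $C_n(\Gamma,K(\Gamma))$ is the completion of the span of the tuples $(g_0,\dots,g_n)$ in the $\ell^1$-norms with weights $e^{k|g_0|}\psi(\delta)$. Here $\delta$ is the diameter of the tuple, $k\in\mathbb N$, and $\psi$ is any positive function. Put
\[
h_j(g_0,\dots,g_n)=\sum_i(-1)^i(f_jg_0,\dots,f_jg_i,f_{j+1}g_i,\dots,f_{j+1}g_n).
\]
Let $h_\infty$ be given by the same formula with both maps replaced by the identity, and put $h=\sum_j(h_j-h_\infty)$. Then $dh+hd=1-(f_0)_*$. The value of $h$ on a tuple has $O(|g_0|+\delta)$ terms, each of diameter $O(\delta+1)$ and with first entry of length $O(|g_0|)$. So $h$ is continuous. Since $(f_0)_*$ factors through the complex of the trivial group, Lemma~\ref{hopf} applies.

For finite and for abelian $\Gamma$ the two envelopes coincide. For $\Gamma$ free of rank $r$, the resolution $0\to(\CC\Gamma)^r\to\CC\Gamma\to\CC\to0$ is contracted by the Fox derivatives $\partial_i$. They extend to the PI-envelope, because
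$g\mapsto\left(\begin{smallmatrix}\rho(g)&\rho(\partial_ig)\\0&1\end{smallmatrix}\right)$
is a representation in a PI-algebra whenever $\rho$ is. Now apply Theorem~\ref{main}(B).
\end{proof}

Part (A) is deduced in \S\ref{s:AM} from a theorem on weights, which is proved in \S\ref{s:tame}. Part (B) is proved in \S\ref{s:PI}. We give every connected Lie group a left invariant Riemannian metric.

\begin{df}
A weight $\omega$ on a connected complex Lie group $H$ is \emph{tame} if $\|\Ad h\|\preceq\omega(h)$ and there is $c$ such that every $h\in H$ is joined to $1$ by a piecewise smooth path of length at most $c\,\omega(h)^c$ on which $\omega\le c\,\omega(h)^c$.
\end{df}

\begin{thm}\label{tame}
If $\omega$ is a tame weight on a connected linear complex Lie group $H$, then $\A(H)\to\A_{\omega^\infty}(H)$ is a homological epimorphism.
\end{thm}

\subsection*{Real groups}
Let $\mathscr E'(G)$ be the algebra of compactly supported distributions on a real Lie group $G$. Recall that a connected $G$ is amenable if and only if $\fr g/\fr r$ is a compact Lie algebra, where $\fr r$ is the radical.

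\begin{thm}\label{real}
For a connected real Lie group $G$ the following are equivalent:
\begin{enumerate}
\item $\mathscr E'(G)\to\widehat{\mathscr E}'(G)$ is a homological epimorphism;
\item $\mathscr E'(G)\to\widehat{\mathscr E}'(G)^{\mathrm{PI}}$ is a homological epimorphism;
\item $G$ is amenable.
\end{enumerate}
\end{thm}

The proof is in \S\ref{s:real}.

\section{Proof of the theorem on tame weights}\label{s:tame}

Write $H=B\rtimes L$. The proof has three steps:
\begin{itemize}
\item a choice of coordinates on $H/L$,
\item the proof that a tame weight is star-shaped in these coordinates,
\item the Poincar\'e lemma with bounds.
\end{itemize}
We use two standard facts. First, on an irreducible finite-dimensional $\fr h$-module, $\fr b$ acts by scalars and $[\fr h,\fr b]$ by zero. Second, in a simply connected nilpotent group, exponential coordinates grow at most polynomially with the distance from $1$.

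\subsection*{Coordinates}
Let $\fr e$ be the span of all vectors of $\fr b$ that lie in a generalized eigenspace of some $\ad Z$, $Z\in\fr h$, with nonzero eigenvalue. It is $\Ad$-invariant and contained in $[\fr h,\fr b]$. So $E=\exp\fr e$ is a closed normal simply connected nilpotent subgroup. Every $\ad Z$ is nilpotent on $\fr b/\fr e$. Hence $P=B/E$ is simply connected and nilpotent, $L$ acts trivially on it, and $H/E=P\times L$.

By complete reducibility, the algebra $\fr b^L$ of $L$-invariants maps onto $\fr b/\fr e$. So does a Cartan subalgebra $\fr c$ of $\fr b^L$, since $\fr b/\fr e$ is nilpotent. Choose a complement $\fr w\subset\fr c$ to $\fr e$ in $\fr b$. Then
\begin{equation}\label{coord}
h=\exp X\,\exp Y\,l\qquad(X\in\fr e,\ Y\in\fr w,\ l\in L)
\end{equation}
defines global holomorphic coordinates on $H$, and $x=(X,Y)$ are coordinates on $H/L$.

The next lemma is the known exponential distortion of $E$; cf. \cite{Os,Co,ArAnF}.

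\begin{lm}\label{dist}
Every weight on $H$ satisfies $\omega(\exp X)\preceq1+|X|$ for $X\in\fr e$.
\end{lm}

\begin{proof}
Let $X_1$ be one of the spanning vectors in the definition of $\fr e$. Rescale $Z$ so that the eigenvalue is $-1$. For $z\in\CC$ there is $k=O(\log(2+|z|))$ with $|e^{k\ad Z}zX_1|\le1$. Conjugating by $(\exp Z)^k$ gives $\omega(\exp zX_1)\preceq1+|z|$.

The $j$-fold brackets of such vectors span the $j$th term of the lower central series of $\fr e$. The iterated group commutator of $\exp zX_1,\exp X_2,\dots,\exp X_j$ is polynomial in $z$ and has weight $\preceq1+|z|$. Modulo the next term of the series it is the exponential of $z$ times the corresponding bracket. Working down the series, we write $\exp X$ as a product of a bounded number of these commutators, with parameters $z$ polynomial in $X$.
\end{proof}

\begin{lm}\label{lower}
If $\omega$ is tame, then $1+|X|+|Y|\preceq\omega(h)$ in \eqref{coord}.
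\end{lm}

\begin{proof}
Let $h(\tau)$ be a path from $1$ to $h$ as in the definition, parametrized by length, and let $\xi=h(\tau)^{-1}\dot h(\tau)$. Write $h(\tau)=a(\tau)q(\tau)$ with $a=\exp X(\tau)$ and $q=\exp Y(\tau)\,l(\tau)$. All the estimates below are uniform in $\tau$.

The projection of the path to $P$ has bounded speed and length $\preceq\omega(h)$. Hence $|Y(\tau)|$ and $|\dot Y(\tau)|$ are $\preceq\omega(h)$. The projection $l(\tau)$ also has bounded speed. Since $\fr c$ is nilpotent and commutes with $L$, it follows that $|q^{-1}\dot q|\preceq\omega(h)$.

Next we bound $\Ad q$. Decompose $\fr h=\bigoplus\fr h_\lambda$ into generalized weight spaces of $\fr c$; they are $L$-invariant. On $\fr h_\lambda$ we have $\Ad q=\sigma(Y,l)u(Y)$, where
\[
\sigma(Y,l)=e^{\lambda(Y)}\Ad l,\qquad u(Y)=\exp(\ad Y-\lambda(Y)).
\]
The map $u$ is polynomial. The representation $\sigma$ of $\fr c\times L$ is completely reducible and preserves all ideals of $\fr h$. On each composition factor of the adjoint representation, $E$ and $u(Y)$ act trivially, so $\sigma(Y(\tau),l(\tau))$ acts there as $\Ad h(\tau)$. Hence $\|\sigma(Y(\tau),l(\tau))\|\le C\|\Ad h(\tau)\|$, and so $\|\Ad q\|\preceq\omega(h)$.

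Finally, $a^{-1}\dot a=\Ad q\,(\xi-q^{-1}\dot q)$. Thus the path $a(\tau)$ in $E$ has length $\preceq\omega(h)$, which bounds $|X|$.
\end{proof}

\subsection*{Tame weights are star-shaped}
We need the mountain climbing theorem \cite{GPY}. Let $\phi_1,\phi_2\colon[0,1]\to[0,1]$ be continuous and piecewise linear, nowhere locally constant, and fix $0$ and $1$. Then $\phi_1u_1=\phi_2u_2$ for some continuous maps $u_1,u_2\colon[0,1]\to[0,1]$ fixing $0$ and $1$.

\begin{lm}\label{mount}
Let $P$ be a simply connected real nilpotent Lie group of dimension $m$, and $S$ an open connected symmetric neighbourhood of $1$. If $\exp Y\in S$, then $\exp tY\in S^{3^m}$ for all $t\in[0,1]$.
\end{lm}

\begin{proof}
We use induction on $m$, the case $m\le1$ being clear. If $m\ge2$, then $\dim P/[P,P]\ge2$. So there is a nonzero homomorphism $\phi\colon P\to\mathbb R$ whose kernel $P'$ contains $\exp Y$. Join $1$ to $\exp Y$ by a path $\gamma$ in $S$ that is polygonal in exponential coordinates, with $\phi\gamma$ nonconstant on every segment.

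Let $a<b$ be consecutive zeros of $\phi\gamma$, and let $|\phi\gamma|$ attain its maximum on $[a,b]$ at $c$. By the mountain climbing theorem there are paths $u_1$ from $c$ to $a$ and $u_2$ from $c$ to $b$ in $[a,b]$ with $\phi\gamma u_1=\phi\gamma u_2$. Then
\[
t\mapsto\gamma(u_2(t))\,\gamma(u_1(t))^{-1}\,\gamma(a)
\]
joins $\gamma(a)$ to $\gamma(b)$ in $S^3\cap P'$. Hence $\exp Y$ lies in the component of $1$ in $S^3\cap P'$. This component is open, connected and symmetric in $P'$, and we apply the induction hypothesis to it.
\end{proof}

\begin{pr}\label{star}
Let $\omega$ be tame, and put $\bar\omega(x)=\inf_{l\in L}\omega(\exp X\exp Y\,l)$ for $x=(X,Y)$. Then $1+|x|\preceq\bar\omega(x)$, and $\bar\omega(tx)\preceq\bar\omega(x)$ uniformly in $t\in[0,1]$.
\end{pr}

\begin{proof}
The first claim follows from Lemma~\ref{lower}. Put $\omega_P(Y)=\inf_X\bar\omega(X,Y)$. This is the quotient weight on $P=H/EL$, written in exponential coordinates. We claim that
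\begin{equation}\label{prod}
\bar\omega(X,Y)\simeq(1+|X|)\,\omega_P(Y).
\end{equation}
The lower bound is clear. For the upper bound, choose $X'$ with $\bar\omega(X',Y)\le2\omega_P(Y)$. Then $1+|X'|\preceq\omega_P(Y)$ and
\[
\bar\omega(X,Y)\le\omega(\exp X)\,\omega(\exp X')\,\bar\omega(X',Y).
\]
Now \eqref{prod} follows from Lemma~\ref{dist}.

Given $Y$, choose $h\in H$ over $\exp Y\in P$ with $\omega(h)\le2\omega_P(Y)$. Let $W$ be the image in $P$ of a path from $1$ to $h$ given by tameness. Fix an open, connected, relatively compact neighbourhood $U$ of $1$ in $P$. On $S=WU\cup(WU)^{-1}$ the quotient weight is $\preceq\omega_P(Y)$. Lemma~\ref{mount} and submultiplicativity give $\omega_P(tY)\preceq\omega_P(Y)$. Together with \eqref{prod} this proves the second claim.
\end{proof}

\subsection*{The Poincar\'e lemma with bounds}

\begin{proof}[Proof of Theorem~\ref{tame}]
Put $K=\A_{\omega^\infty}(H)$. For a holomorphic form $\alpha$ on $H/L$, let $|\alpha|(h)$ be the norm of its pullback to $H$ in a left invariant frame. Averaging over $T$ increases a bound $\omega^n$ only by a constant factor. So the complex \eqref{CE} with $M=K$ is the completion of $\Omega^\bullet(H/L)'$ in the seminorms
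\[
u\mapsto\sup\{|\langle u,\alpha\rangle| : |\alpha|\le\omega^n\}.
\]

We rewrite the condition $|\alpha|\preceq\omega$ in coordinates. Since $\|\Ad h^{\pm1}\|\preceq\omega(h)$, we may use a right invariant frame instead. Right invariant vector fields descend to the fields $\xi^\#$, $\xi\in\fr h$, of the left action on $H/L$. So the condition says that $|\alpha(\xi_1^\#,\dots,\xi_k^\#)|\preceq\bar\omega$ for $\xi_i$ in a basis of $\fr h$.

For $\xi\in\fr l$ the field $\xi^\#$ is linear in $x$, because $L$ acts by $(X,Y)\mapsto(\Ad l\,X,Y)$. For $b=\exp X\exp Y$, the map $\dot x\mapsto\dot bb^{-1}\in\fr b$ is polynomial in $x$, because $\fr e$ and $\fr c$ are nilpotent and $\ad X$ is nilpotent on $\fr h$. Its determinant is a polynomial without zeros, hence a constant. So the fields $\xi^\#$ with $\xi\in\fr b$ and the coordinate fields are polynomial combinations of each other.

As $1+|x|\preceq\bar\omega(x)$, we conclude that $|\alpha|\preceq\omega$ if and only if the coefficients of $\alpha$ in the coordinates $x$ are $\preceq\bar\omega$. In each direction the new constant depends only on the old one.

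Now take the Poincar\'e operator on $k$-forms,
\[
(I\alpha)_x=\int_0^1t^{k-1}\,\iota_x\alpha_{tx}\,dt .
\]
By Proposition~\ref{star}, for every $n$ there are $C$ and $m$ such that $|\alpha|\le\omega^n$ implies $|I\alpha|\le C\omega^m$. Hence the transpose of $I$ extends continuously to the completion. By density it still contracts the augmented complex, and Lemma~\ref{hopf} completes the proof.
\end{proof}

\section{Proof of the theorem on the Arens--Michael envelope}\label{s:AM}

Let $H=G_0$, and let $\pi\colon G\to\Gamma$ be the projection. Lift a finite set of generators of $\Gamma$ to elements $x_1,\dots,x_k\in G$. In the split case take them in a subgroup mapping isomorphically onto $\Gamma$. Let $U$ be the closed unit ball of $H$. Let $|g|$ be the word length with respect to $U\cup\{x_i^{\pm1}\}$, and put $\omega(g)=e^{|g|}$.

\begin{pr}\label{restr}
Under either hypothesis of Theorem~\ref{main}\textup{(A)}, the weight $\omega|_H$ is tame.
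\end{pr}

\begin{proof}
Clearly $\|\Ad g\|\preceq\omega(g)$ on $G$. Let $a\in H$, $p\in G$, and let $u$ lie in a fixed compact subset of $H$. Conjugating a path from $1$ to $u$, we join $a$ to $a\,pup^{-1}$ by a path in $H$ of length at most $C\|\Ad p\|$, on which the word length is at most $|a|+2|p|+C$. It therefore suffices to join $1$ to any $h\in H$ with $|h|=n$ by $e^{O(n)}$ steps of this kind, with $|a|,|p|=O(n)$.

Write $h=y_1\cdots y_n$ as a product of generators. Let $p_j$ be the product of those of $y_1,\dots,y_j$ that are letters $x_i^{\pm1}$, and put $a_j=y_1\cdots y_jp_j^{-1}\in H$. Then $|a_j|\le2n$. Moreover, $a_j$ equals either $a_{j-1}$ or $a_{j-1}\,p_jy_jp_j^{-1}$ with $y_j\in U$. This joins $1$ to $a_n=hp_n^{-1}$. In the split case $p_n=1$, and we are done.

In the other case, $p_n$ is the value of a word $w_0$ in the letters $x_i^{\pm1}$ of length at most $n$ that is trivial in $\Gamma$. Reduce it to the empty word through words $w_0,w_1,\dots,w_m$ of length at most $Cn$. We may assume that they are distinct, so $m=e^{O(n)}$. Their values $\tilde w_j$ in $G$ lie in $H$, and $\tilde w_{j+1}=\tilde w_j\,pup^{-1}$. Here $p^{-1}$ is the value of a suffix of $w_j$, and $u$ belongs to a fixed finite subset of $H$ determined by the relators. The points $a_n\tilde w_j$ then join $h$ to $a_n$.
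\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(A)}]
By Lemma~\ref{idem} we may replace $G$ by $G/\Lambda$, which satisfies the same hypothesis. So assume that $H$ is linear. We have $K(G)=\A_{\omega^\infty}(G)$, and $K(\Gamma)$ is the projective limit of the spaces $\ell^1(\Gamma,e^{n|\gamma|})$. Put $K_H=\A_{(\omega|_H)^\infty}(H)$.

Choose a section $s$ of $\pi$ with $|s(\gamma)|=|\gamma|$. If $g=s(\gamma)h$, then $|g|\le|\gamma|+|h|\le3|g|$. Hence the maps $\gamma\otimes h\mapsto s(\gamma)h$ and $s(\gamma)h\mapsto\gamma\otimes h$ extend to mutually inverse isomorphisms of right $\A(H)$-modules
\[
K(\Gamma)\ptn K_H\cong K(G).
\]
Under them the natural map $K(G)\to K(\Gamma)$ becomes $1\otimes\varepsilon$. By Proposition~\ref{restr}, Theorem~\ref{tame} and Lemma~\ref{hopf}, the map
\[
C_\bullet(H,K(G))=K(\Gamma)\ptn C_\bullet(H,K_H)\to K(\Gamma)
\]
is a homotopy equivalence. Now apply \eqref{princ}.
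\end{proof}

\begin{exm}\label{lamp}
The group $\Gamma=\ZZ\wr\ZZ$ is neither AM-good nor PI-good. Otherwise every class in $H^2(\Gamma,\CC)$ would contain a cocycle $c$ with $|c(g,h)|\preceq e^{|g|+|h|}$.

Let $a_i$, $i\in\ZZ$, be the standard basis of the base group, so that $|a_i|=O(|i|+1)$. Define a shift-invariant bilinear form by $\beta(a_i,a_j)=(j-i)!$ for $j>i$ and $\beta(a_i,a_j)=0$ otherwise. Then $c((a,m),(b,n))=\beta(a,m\cdot b)$ is a cocycle. For commuting elements, $c(g,h)-c(h,g)$ depends only on the class of $c$. On the pair $(a_0,a_j)$ it equals $j!$, which contradicts the bound.
\end{exm}

\section{Proof of the theorem on the PI-envelope}\label{s:PI}

In this section $\mathcal C=\mathrm{PI}$. We use the following facts about a complex PI-algebra $D$ \cite{KKR}. There is $r=r(D)$ such that every irreducible module over a finitely generated subalgebra $R\subset D$ has dimension at most $r$. Moreover, the Jacobson radical of $R$ is nilpotent (the Razmyslov--Kemer--Braun theorem). In particular,
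\begin{equation}\label{nil}
\text{an element of $R$ that kills all irreducible $R$-modules is nilpotent.}
\end{equation}

\subsection*{Extensions by a vector group}
Call a vector subgroup $V\subset G$ \emph{small} if $\rho(\fr v)$ generates a finite-dimensional algebra for every representation $\rho$ of $G$. Since $\fr v$ is abelian, it suffices that $\rho(v)$ be algebraic for $v$ in a spanning set.

\begin{pr}\label{step}
Let $V$ be a closed normal vector subgroup of $G$. Suppose that $Q=G/V$ is PI-good and that $\pi\colon G\to Q$ has a holomorphic section. If $V$ is small or $G=V\rtimes Q$, then $G$ is PI-good.
\end{pr}

For a holomorphic section $s$, define $v\colon G\to\fr v$ by $g=s(\pi g)\exp v(g)$. We need two lemmas.

\begin{lm}\label{vreg}
The section can be chosen so that $v$ is regular. If $G=V\rtimes Q$, the homomorphic section has this property.
\end{lm}

\begin{proof}
Write $s(q)s(q')=s(qq')\exp\kappa(q,q')$. Then $\kappa$ is a Hochschild $2$-cocycle of $\A(Q)$ with values in $\fr v$, where the left action is trivial and the right action $u\mapsto u^q$ is conjugation. This bimodule is finite-dimensional, so it is a $K(Q)$-bimodule. Since $Q$ is PI-good, we can change $s$ so that $\kappa$ extends continuously to $K(Q)\times K(Q)$. In the split case $\kappa=0$.

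Choose a representation $\rho\colon K(Q)\to D$ with dense range through which $\kappa$, $\varepsilon$ and the action on $\fr v$ factor continuously. For $g\in G$ with $\pi g=q$, define an operator on $D\oplus\fr v$ by
\[
(b,u)\cdot g=\bigl(b\rho(q),\ \kappa(b,\rho(q))+u^q+\varepsilon(b)v(g)\bigr).
\]
We have $v(hg)=\kappa(\pi h,q)+v(h)^q+v(g)$. So this operator sends $(\rho(\pi h),v(h))$ to $(\rho(\pi(hg)),v(hg))$. Such vectors span a dense subspace, and therefore we have a holomorphic right action of $G$. It takes values in a triangular Banach algebra with diagonal blocks $D$ and $\operatorname{End}\fr v$, which is a PI-algebra. Since $v(g)$ is the second component of $(1,v(1))\cdot g$, the map $v$ is regular.
\end{proof}

\begin{lm}\label{desc}
A regular map $f$ on $G$ that is constant on the cosets of $V$ is regular on $Q$.
\end{lm}

\begin{proof}
We may assume that $f$ is Banach-valued. Then it factors continuously through a representation $\rho\colon K(G)\to D$ with dense range. It vanishes on the closed span of the elements $\rho(g)(\rho(w)-1)$ with $g\in G$ and $w\in V$. This span is a two-sided ideal, because $V$ is normal. The quotient is a Banach PI-algebra in which $G$ is represented through $Q$.
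\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
Put $K=K(G)$. By \eqref{princ}, it suffices to show that $\pi\colon K\otimes\Ext^\bullet\fr v\to K(Q)$ is a homotopy equivalence. Choose $s$ as in Lemma~\ref{vreg}, and put $g_t=s(\pi g)\exp tv(g)$ for $t\in[0,1]$.

We first define an element $\mathbf e\in K$. In the split case let $\mathbf e=1$. If $V$ is small, the homomorphism from the symmetric algebra $S\fr v$ to $K$ extends to the product of the completions of $S\fr v$ at all points of $\fr v^*$. Let $\mathbf e$ be the image of the unit of the factor at $0$. Let $v_i$ be a basis of $\fr v$. In each of the other factors some $v_i$ is invertible. Hence
\[
1-\mathbf e=\sum_ib_iv_i
\]
for some $b_i\in K$ commuting with $\fr v$. The operator $a\otimes\xi\mapsto\sum_iab_i\otimes v_i\wedge\xi$ is therefore a homotopy between the identity and right multiplication by $\mathbf e$. Also $\pi(\mathbf e)=1$.

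We claim that $g\mapsto(t\mapsto\rho(g_t\mathbf e))$ is a regular map $G\to C([0,1],D)$ for every representation $\rho$ in $D$. In the split case it is itself a representation in the Banach PI-algebra $C([0,1],D)$. If $V$ is small, then $\rho(\fr v)^N\rho(\mathbf e)=0$ for some $N$, and so
\[
\rho(g_t\mathbf e)=\rho(g)\sum_{j<N}\frac{(t-1)^j}{j!}\,\rho(v(g))^j\rho(\mathbf e).
\]
This is regular because $v$ is.

Taking $t=0$ and using Lemma~\ref{desc}, we see that $q\mapsto s(q)\mathbf e$ extends to a continuous linear map $\sigma\colon K(Q)\to K$, with $\pi\sigma=1$. The claim also shows that
\[
J(g\otimes\xi)=\int_0^1t^k\,g_t\mathbf e\otimes v(g)\wedge\xi\,dt\qquad(\xi\in\Ext^k\fr v)
\]
extends continuously to $K\otimes\Ext^\bullet\fr v$. This $J$ is the transpose of the Poincar\'e operator along the cosets of $V$, followed by right multiplication by $\mathbf e$. Hence $dJ+Jd$ is right multiplication by $\mathbf e$ minus $\sigma\pi$; this holds on the image of $\A(G)\otimes\Ext^\bullet\fr v$ and extends by density. So $\sigma\pi$ is homotopic to the identity.
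\end{proof}

\subsection*{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(B)}]
We use induction on $\dim G$, the case of dimension $0$ being the hypothesis. By Lemma~\ref{idem} we may assume that $H=G_0=B\rtimes L$ is linear. We look for a nontrivial small vector subgroup $V\subset B$ that is normal in $G$. If there is one, then $G\to G/V$ has a holomorphic section, since a principal $V$-bundle over $B/V\cong\CC^m$ is trivial. Proposition~\ref{step} and the induction hypothesis then finish the proof.

(1) Suppose that $\fr n=[\fr h,\fr b]\ne0$. This is the nilpotent radical of $\fr h$, so its centre $\fr v$ is nonzero and invariant under all automorphisms. Apply \eqref{nil} to the algebra generated by $\rho(\fr h)$. It shows that $\rho(\fr v)$ consists of nilpotent elements, so $V=\exp\fr v$ is small.

If $\fr n=0$, then $H=B\times L$ with $B$ a vector group. The subgroup $L$ is normal in $G$, being the complexification of the unique maximal compact subgroup of $H$. By Lemma~\ref{idem} we may factor it out. So from now on $H$ is a vector group, identified with $\fr h$, on which $\Gamma$ acts linearly.

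(2) The $\Gamma$-invariant subspaces $W_m=\sum_{\gamma\in\Gamma}(\gamma^{m!}-1)H$ decrease. Let $V$ be their stable value. We show that $V$ is small. Given $\rho$ with values in $D$, choose $m\ge r(D)$ with $W_m=V$.

Let $g\in G$ lift $\gamma$, and let $R$ be the algebra generated by $\rho(g)^{\pm1}$ and $\rho(\fr h)$. In an irreducible $R$-module, the sum of the common eigenspaces of $\fr h$ is a nonzero submodule. So $\fr h$ acts diagonally, with at most $r(D)$ weights, and $\gamma$ permutes them. Thus $\gamma^{m!}$ fixes the weights, and $(\gamma^{m!}-1)H$ acts by zero. By \eqref{nil} its elements have nilpotent images under $\rho$. So $V$ is small, and we are done if $V\ne0$.

(3) If $V=0$, then $\Gamma$ acts through a linear group of finite exponent, which is finite by Burnside's theorem. So the centralizer $G'$ of $H$ has finite index in $G$. Now let $V$ be the complex span of $H\cap[G',G']$. It is normal in $G$, and we show that it is small.

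Let $\exp v=\prod_i[a_i,b_i]$ with $v\in\fr h$ and $a_i,b_i\in G'$. Let $R$ be the algebra generated by the elements $\rho(a_i)^{\pm1}$ and $\rho(b_i)^{\pm1}$. In an irreducible $R$-module, $\rho(\exp v)$ is a scalar of determinant $1$. By \eqref{nil}, $e^{r!\,\rho(v)}-1$ is nilpotent, where $r=r(D)$. Thus a nonzero entire function annihilates $\rho(v)$. It is the product of a polynomial and a function without zeros on the spectrum of $\rho(v)$, so $\rho(v)$ is algebraic. We are done if $V\ne0$.

(4) It remains to consider the case $H\cap[G',G']=0$. Then $H$ embeds in $G'/[G',G']$ and, being divisible, is a direct summand there. So $G'\to G'/H$ splits. Restriction from $H^2(\Gamma,H)$ to a subgroup of finite index is injective, because $H$ is a complex vector space. Hence $G=H\rtimes\Gamma$, and the split case of Proposition~\ref{step} applies.
\end{proof}

\begin{exm}\label{conv}
There is a PI-good complex Lie group whose component group is finitely generated and not PI-good.

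Let $\Delta$ be the labelled Thompson group $\mathrm V(\ZZ)$. It is finitely generated and acyclic, has no proper subgroups of finite index, and has infinite cyclic centre $\langle z\rangle$; see Palmer and Wu \cite[Introduction]{PW}. By Malcev's theorem, its finite-dimensional representations are trivial. So the image of $\Delta$ in a PI-algebra lies in $1+\operatorname{Rad}R$, where $R$ is the subalgebra it generates. This image is nilpotent and perfect, hence trivial. Put
\[
\Gamma=\Delta/\langle z\rangle,\qquad G=(\Delta\times\CC)/\langle(z,-1)\rangle .
\]
Then $G_0=\CC$ and $G/G_0=\Gamma$. We have $K(\Gamma)=\CC$ and $H_2(\Gamma,\CC)\ne0$, so $\Gamma$ is not PI-good.

On the other hand, $K(G)=K(\CC/\ZZ)=\prod_{k\in\ZZ}\CC$, where the generator of the Lie algebra acts as $(2\pi ik)_k$. The Koszul complex shows that $\varepsilon$ induces a homotopy equivalence $C_\bullet(G_0,K(G))\to C_\bullet(G_0,\CC)$. The inclusion $\langle z\rangle\subset G_0$ induces a homotopy equivalence $C_\bullet(\langle z\rangle,\CC)\to C_\bullet(G_0,\CC)$. Indeed, both complexes are equivalent to $\CC\xrightarrow{0}\CC$, and the map is bijective on homology.

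Applying Lemma~\ref{comp} twice, we find that $C_\bullet(G,K(G))$ is homotopy equivalent to $C_\bullet(\Delta,\CC)$. The latter is a resolution of $\CC$ by spaces with the strongest locally convex topology, so it is homotopy equivalent to $\CC$. Thus $G$ is PI-good.
\end{exm}

\section{Proof of the theorem on real groups}\label{s:real}

Fix either class $\mathcal C$. Continuous homomorphisms from $\mathscr E'(G)$ to a Banach algebra $D$ correspond to smooth homomorphisms $G\to D^\times$. Each of these extends uniquely to a holomorphic homomorphism on the universal complexification $G_\CC$, by integrating the complexified differential. Since $\mathscr E'(G)$ has dense image in $\A(G_\CC)$, its envelope is $K=K(G_\CC)$. The connected group $G_\CC$ is $\mathcal C$-good, by Theorem~\ref{main} or by \cite{Ar}.

Lemma~\ref{hopf} holds for $\mathscr E'(G)$ with the same proof. So does Lemma~\ref{idem} for a compact normal subgroup $N$, with $\mathbf e$ its Haar measure.

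Let $T$ be a maximal compact subgroup of $G$, so that $G/T\cong\mathbb R^n$. The compactly supported currents on $G/T$ form a projective resolution of $\CC$ over $\mathscr E'(G)$. Its tensor product with a right module $M$ is
\begin{equation}\label{CEr}
\bigl(M\otimes\Ext^\bullet(\fr g/\fr t)\bigr)_T .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{real}]
Suppose that $G$ is amenable. Factoring out the largest compact normal subgroup, we may assume that this subgroup is trivial. The maximal compact subgroup of the nilradical $N$ is characteristic, so $N$ is simply connected. The Lie algebra of $G/N$ is compact, so $G/N$ is the product of some $\mathbb R^k$ and a compact group.

The preimage $B$ of $\mathbb R^k$ is normal, simply connected and solvable. The group $T$ meets $B$ trivially and maps onto $G/B$. Hence $G=B\rtimes T$ and $G_\CC=B_\CC\rtimes T_\CC$, with $B_\CC$ simply connected. For $M=K$, the complex \eqref{CEr} is then the complex \eqref{CE} of $G_\CC$. It is homotopy equivalent to $\CC$, because $G_\CC$ is $\mathcal C$-good. So $\mathscr E'(G)\to K$ is a homological epimorphism.

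Conversely, suppose that $\mathscr E'(G)\to K$ is a homological epimorphism. Let $M$ be the one-dimensional module given by the character $\det\Ad$. It is a $K$-module. The top differential of \eqref{CEr} vanishes for this $M$, since the action of $\fr g$ on $M$ cancels the term $\operatorname{tr}\ad$ that comes from the brackets. By Lemma~\ref{hopf}, for either algebra, $K\ptn(-)$ over that algebra takes projective resolutions of $\CC$ to projective resolutions over $K$. Hence
\[
\Tor_n^{\A(G_\CC)}(M,\CC)\cong\Tor_n^K(M,\CC)\cong\Tor_n^{\mathscr E'(G)}(M,\CC)\ne0 .
\]

Write $H=G_\CC/\Lambda=B\rtimes L$, choosing $L$ to contain the image of $T$. By Lemma~\ref{idem} and the de Rham resolution, $\CC$ has a projective resolution over $\A(G_\CC)$ of length $\dim\fr h/\fr l$. So $n\le\dim\fr h/\fr l$, and the surjection $\fr g_\CC/\fr t_\CC\to\fr h/\fr l$ is bijective. Thus $\fr t_\CC$ is the full preimage of $\fr l$.

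Every semisimple subalgebra of $\fr h$ is conjugate into $\fr l$. So this preimage contains a Levi subalgebra of $\fr g_\CC$. Therefore $\fr g=\fr t+\fr r$, the algebra $\fr g/\fr r$ is compact, and $G$ is amenable.
\end{proof}

\end{document}
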